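# A short proof of Pardo's integral test for the upper envelope of positive self-similar Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pardo's integral tests, at $0$ and at $\infty$, for the upper envelope of a positive self-similar Markov process with no positive jumps. The integral in the test is the expected logarithmic measure of the set of levels that the process reaches before the boundary does. Both halves of the test follow by estimating that measure. The proof uses no discretisation, Borel–Cantelli lemma or zero–one law, and it does not need the moment and growth hypotheses of the original statement. With one added coupling, it gives an exact test for processes with jumps of both signs.

## 1. The theorem

We work in the setting of Pardo [7]. Let $(X,\mathbb P_x)_{x\ge0}$ be a càdlàg strong Markov process on $[0,\infty)$ with the following properties.

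- For $k>0$, the process $(kX_{t/k})_{t\ge0}$ under $\mathbb P_x$ has law $\mathbb P_{kx}$.
- Under each $\mathbb P_x$, almost surely, $X_t>0$ for all $t>0$ and $\limsup_{t\to\infty}X_t=\infty$.
- As $x\downarrow0$, the law of $X_1$ under $\mathbb P_x$ converges weakly to its law under $\mathbb P_0$.

Other indices of self-similarity reduce to this one by taking a power of $X$. Under $\mathbb P_x$ with $x>0$, Lamperti's representation reads
$$X_t=xe^{\xi_s}\quad\text{at time}\quad t=x\int_0^s e^{\xi_r}\,dr,$$
where $\xi$ is a Lévy process. The hypotheses on $\xi$ in [7] are those under which Caballero and Chaumont [3] construct $\mathbb P_0$ with the properties above. They include every nonzero $\xi$ with no positive jumps and $m:=\mathbb E\xi_1\ge0$.

When $\xi$ has no positive jumps, let $\xi^\uparrow$ be $\xi$ conditioned to stay positive, started from $0$, and put
$$I^\uparrow=\int_0^\infty e^{-\xi^\uparrow_s}\,ds,\qquad F^\uparrow(u)=\mathbb P(I^\uparrow<u).$$
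We treat two cases together:

- *small times:* $\ell=0$, $J=(0,1)$, and starting point $x=0$;
- *large times:* $\ell=\infty$, $J=(1,\infty)$, and any starting point $x\ge0$.

**Theorem 1.** *Suppose that $X$ has no positive jumps. Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing, and let $0<\varepsilon<1$.*

*(i) If $\int_J F^\uparrow\big(t/h(t)\big)\frac{dt}t<\infty$, then $\mathbb P_x\big(X_t>(1+\varepsilon)h(t)\text{ i.o. as }t\to\ell\big)=0$.*

*(ii) If $\int_J F^\uparrow\big(t/h(t)\big)\frac{dt}t=\infty$, then $\mathbb P_x\big(X_t>(1-\varepsilon)h(t)\text{ i.o. as }t\to\ell\big)=1$.*

### Previous results and proofs

The model for such results is the Kolmogorov–Dvoretzky–Erdős test for Bessel processes [5]. Theorem 1 is the main result of Pardo [7, Theorems 2 and 3]. There it carries the additional hypotheses that $h(t)\to\ell$ and $t/h(t)$ stays bounded as $t\to\ell$, and, in part (ii), that $\mathbb E\log^+(1/I^\uparrow)<\infty$.

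The main work is in (ii). Write $S_x$ for the first passage time above $x$. Pardo's proof has four stages.

1. It identifies the law of $S_1$ by reversing $X$, block by block, in the Caballero–Chaumont construction.
2. It passes to geometric levels $r^n$, and uses the logarithmic moment to obtain a divergent series.
3. By a last-exit argument, it extracts two subsequences along which a non-crossing probability for the increments of $S$ tends to zero.
4. It returns from the increments to $S$ by comparing the laws of $S_1$ and $S_1-S_r$. This uses the bound on $t/h(t)$ and the unbounded support of $S_1-S_r$.

The argument is then repeated for large times.

The other approach I know is Watanabe's, for self-similar processes with independent increments [8, 9], of which $S$ is an example. The version in [9, Lemmas 3.3–3.7 and 4.1] uses a last-exit argument along widely spaced levels. It assumes that the normalised boundary is monotone, replaces it by a more regular boundary, and undoes the replacement with a logarithmic moment estimate.

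### What is new

I keep two known ingredients. One is the substitution $t=xS_1$ from [7]. The other is last-exit counting, which is classical in recurrence theory [4] and is used in [7, 9].

The simplification is in how the past is discarded. When restarting the process at level $x$, we compare the elapsed time $S_x$ with the later passage time $S_{Kx}$, and never with the boundary. By scaling, the error probability depends on neither $x$ nor $h$. The resulting Lemma 2 therefore holds for every monotone boundary on the whole half-line, even one taking the value $\infty$. It replaces stages 2–4, and the tests at $0$ and at $\infty$ both follow by truncating $h$. Stage 1 reduces to one displayed line.

Section 2 is the complete proof of Theorem 1. Beyond the setting above, its only outside input is the textbook time reversal of $\xi$, which [7] also uses. It serves only to express the law of $S_1$ in terms of $\xi^\uparrow$.

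Section 3 is not needed for Theorem 1. It extends the argument to processes with positive jumps, for which [7] gives two non-matching sufficient conditions.

## 2. Proof of Theorem 1

Write $\mathbb P=\mathbb P_0$, and set
$$M_t=\sup_{s\le t}X_s,\qquad S_x=\inf\{t:X_t\ge x\},\qquad G(u)=\mathbb P(S_1<u),\qquad \mu(dx)=\frac{dx}x .$$
Under $\mathbb P$, both $M$ and $S$ are finite and positive on $(0,\infty)$, and they increase from $0$ to $\infty$. Since there are no positive jumps, $X_{S_x}=x$. By the strong Markov property, $X_{S_x+\cdot}$ has law $\mathbb P_x$ and is independent of $S_x$.

Scaling shows that $(S_{xy})_{y>0}$ has the law of $(xS_y)_{y>0}$, and that
$$\mathbb P_x\big(X_t\le f(kt)\text{ for all }t>0\big)=\mathbb P_{kx}\big(X_t\le kf(t)\text{ for all }t>0\big).\tag{1}$$
The same identity holds with "for all large $t$".

Steps 1–4 prove the theorem with $G$ in place of $F^\uparrow$. Step 5 shows that $G=F^\uparrow$.

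### Step 1. The meaning of the integral

Call a level $x>0$ **early** if $h(S_x)<x$. Since $S_x$ has the law of $xS_1$, Fubini's theorem and the substitution $t=xS_1$ give, for any interval $A\subset(0,\infty)$,
$$\mathbb E\,\mu\{x\text{ early}:S_x\in A\}=\mathbb E\int_A\mathbf 1\{h(t)<t/S_1\}\frac{dt}t=\int_A G\Big(\frac t{h(t)}\Big)\frac{dt}t.\tag{2}$$
Here $h$ may take the value $\infty$, with $t/\infty=0$.

### Step 2. Convergence

Let $c>1$. If $X_t>ch(t)$, then every $x\in(M_t/c,M_t)$ is early, because $S_x\le t$ and so
$$h(S_x)\le h(t)<M_t/c<x.$$
Suppose that this happens along a sequence $t_n\to\ell$. Then $M_{t_n}\to\ell$, so we can select infinitely many disjoint such intervals on which $S_x\in J$. Each has $\mu$-measure $\log c$, so $\mu\{x\text{ early}:S_x\in J\}=\infty$. By (2), this has probability zero when the integral over $J$ converges. This proves (i) under $\mathbb P_0$.

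### Step 3. Divergence

**Lemma 2.** *Let $h:(0,\infty)\to(0,\infty]$ be nondecreasing, with $\int_0^\infty G(t/h(t))\frac{dt}t=\infty$. Then almost surely $X_t>(1-\varepsilon)h(t)$ for some $t>0$.*

*Proof.* By (1), it suffices to show that the event
$$B=\{X_t\le h((1-\varepsilon)t)\text{ for all }t>0\}$$
is null. Suppose that $\mathbb P(B)=2\delta>0$. Choose $K>1$ with $\mathbb P(S_1>\varepsilon S_K)\le\delta$. By scaling, $\mathbb P(S_x>\varepsilon S_{Kx})\le\delta$ for every $x>0$. Put
$$D_x=\{y\le h(S_y-S_x)\text{ for all }y>Kx\}.$$
(By monotonicity, rational $y$ suffice, so $D_x$ is jointly measurable in $x$ and the path.) On $B\cap\{S_x\le\varepsilon S_{Kx}\}$, every $y>Kx$ satisfies
$$y=X_{S_y}\le h((1-\varepsilon)S_y)\le h(S_y-S_x).$$
Hence $\mathbb P(D_x)\ge\delta$ for all $x>0$.

On $D_x$, no level above $Kx$ is early. So any two points of the random set $\{x:\ x\text{ is early and }D_x\text{ occurs}\}$ have ratio at most $K$, and this set has $\mu$-measure at most $\log K$. Since $D_x$ is independent of $S_x$, taking expectations and using (2) gives
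$$\log K\ \ge\ \int_0^\infty\mathbb P(x\text{ is early})\,\mathbb P(D_x)\,\frac{dx}x\ \ge\ \delta\int_0^\infty G\Big(\frac t{h(t)}\Big)\frac{dt}t=\infty,$$
a contradiction. ∎

Now suppose that the integral over $J$ diverges.

If $\ell=0$, apply the lemma to the function equal to $h$ on $(0,1/n)$ and to $\infty$ elsewhere. Almost surely, for every $n$, there is $t_n\in(0,1/n)$ with $X_{t_n}>(1-\varepsilon)h(t_n)$.

If $\ell=\infty$, we may assume that $h$ is unbounded, since otherwise (ii) is trivial. Apply the lemma to $h\vee n$, which equals $h$ for large $t$. Almost surely, for every $n$, there is $t_n$ with $X_{t_n}>(1-\varepsilon)(h(t_n)\vee n)$. Since $X$ is locally bounded, $t_n\to\infty$.

This proves (ii) under $\mathbb P_0$.

### Step 4. Other starting points

Let $\ell=\infty$ and $x>0$. The process $X'_t=X_{S_x+t}$ has law $\mathbb P_x$.

In case (ii), there are arbitrarily large $t$ with $X'_t>(1-\varepsilon)h(S_x+t)\ge(1-\varepsilon)h(t)$.

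In case (i), for any $c>1$ we have $X'_t\le ch(S_x+t)\le ch(ct)$ for all large $t$. By (1), $X_t\le c^2h(t)$ for all large $t$, $\mathbb P_{cx}$-almost surely. Since $c>1$ and $x>0$ are arbitrary, (i) follows.

### Step 5. The law of $S_1$

For $z>0$, let $T_z=\inf\{s:\xi_s\ge z\}$ and $\gamma_z=\sup\{s:\xi^\uparrow_s\le z\}$. We use the classical time reversal [1, Theorem VII.18]: if $\xi$ has no positive jumps and does not drift to $-\infty$, then $(z-\xi_{(T_z-s)-})_{0\le s<T_z}$ has the law of $(\xi^\uparrow_s)_{0\le s<\gamma_z}$. (For a pure drift, $\xi^\uparrow=\xi$ and this is trivial.)

Lamperti's representation, started from the level $e^{-z}$, now gives
$$S_1-S_{e^{-z}}\overset{d}{=}\int_0^{T_z}e^{-(z-\xi_s)}\,ds\overset d=\int_0^{\gamma_z}e^{-\xi_s^\uparrow}\,ds.$$
Letting $z\to\infty$ yields $S_1\overset d=I^\uparrow$. Thus $G=F^\uparrow$, and Theorem 1 is proved. ∎

**Remark.** Take $h\equiv1$ and $\ell=0$. The conclusion of (ii) is false, so $\mathbb E\log^+(1/I^\uparrow)=\int_0^1F^\uparrow(t)\frac{dt}t$ is finite. The moment assumed in [7] is thus a by-product of the proof. It can also be obtained from [9, Lemma 3.4].

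## 3. Jumps of both signs

Now allow positive jumps. For $m>0$, put $I=\int_0^\infty e^{-\xi_s}ds$ and $\overline F(u)=\mathbb P(I<u)$. Assuming $m>0$, Pardo [7, Propositions 6 and 7] proves part (i) with $G$ and part (ii) with $\overline F$. The latter is deduced from his study of the future infimum [6]. (The sign "$<$" printed in part (ii) of those propositions should read "$>$".)

Our argument gives a single test function, and it also covers $m=0$. I have not seen this test in the literature.

**Theorem 3.** *For every process in the setting of Section 1, both parts of Theorem 1 hold with $F^\uparrow$ replaced by*
$$H(u)=\mathbb P_0\big(S_1<u,\ X_{S_1}\le2\big).$$

The process can now overshoot a level, so we need another way to compare $\mathbb P_z$ with $\mathbb P_0$. Write $M'$ for the running supremum of $X'$.

**Lemma 4.** *Given $c>1$ and $\delta>0$, there is $K>1$ with the following property. For every $z>0$, one can couple $X\sim\mathbb P_0$ and $X'\sim\mathbb P_z$ so that, with probability at least $1-\delta$,*
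$$X'_t\le Kz\vee cM_{ct}\quad\text{and}\quad X_t\le Kz\vee cM'_{ct}\qquad\text{for all }t\ge0.$$

*Proof.* By scaling, take $z=1$. Fix $b\in(1,c)$. The law of $X'_T/T$ is that of $X_1$ under $\mathbb P_{1/T}$. As $T\to\infty$, it converges to the law of $X_1$ under $\mathbb P_0$, which is the law of $X_T/T$ and is carried by $(0,\infty)$. For large $T$, the quantile coupling of $X_T$ and $X'_T$ therefore makes $\lambda:=X'_T/X_T$ lie in $(1/b,b)$ with probability at least $1-\delta/2$.

Given this pair, sample independently the two paths on $[0,T]$ from their conditional laws, and $X_{T+\cdot}$ from $\mathbb P_{X_T}$. Set $X'_{T+s}=\lambda X_{T+s/\lambda}$. By scaling and the Markov property, $X'$ has law $\mathbb P_1$.

Choose $t_0\ge T$ with $T+bt_0\le ct_0$. If $\lambda\in(1/b,b)$ and $t\ge t_0$, then $X'_t\le bM_{T+bt}\le cM_{ct}$, and symmetrically $X_t\le cM'_{ct}$. Finally, choose $K>1$ so that $M_{t_0}\vee M'_{t_0}>K$ has probability at most $\delta/2$. ∎

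*Proof of Theorem 3.* Now call $x$ early if $h(S_x)<x$ and $X_{S_x}\le2x$. Since $(S_x,X_{S_x})$ has the law of $x(S_1,X_{S_1})$, identity (2) holds with $H$ in place of $G$. Step 2 is unchanged for $1<c\le2$, because the levels used there satisfy $X_{S_x}\le M_t<cx$.

To prove Lemma 2 with $H$, write $1-\varepsilon=c^{-2}$ and suppose that $\mathbb P(X_t\le c^{-2}h(t)\text{ for all }t>0)=2\delta>0$. By (1), with probability $2\delta$ we have $X_t\le h(t/c)/c$ for all $t>0$, and hence $cM_{ct}\le h(t)$ for all $t>0$. Lemma 4 gives $K$ such that
$$\mathbb P_z\big(X_t\le Kz\vee h(t)\text{ for all }t>0\big)\ge\delta\qquad\text{for all }z>0.$$
Apply the strong Markov property at $S_x$. Conditionally on $x$ being early, with probability at least $\delta$ we have $X_{S_x+t}\le2Kx\vee h(t)$ for all $t>0$. In that case every $y>2Kx$ satisfies $S_y>S_x$ and
$$y\le X_{S_y}\le h(S_y-S_x)\le h(S_y),$$
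so no level above $2Kx$ is early. The count in Lemma 2 now gives $\delta\int_0^\infty H(t/h(t))\frac{dt}t\le\log 2K$, the required contradiction. The truncations in Step 3 are unchanged. This proves the theorem under $\mathbb P_0$.

For other starting points, let $p_z(f)=\mathbb P_z(X_t\le f(t)\text{ for all large }t)$, with $f$ nondecreasing. Since $M$ is unbounded, replacing $X_t$ by $M_t$ does not change this event. Lemma 4 with $\delta\downarrow0$, followed by (1), gives
$$p_{cz}(c^2f)\ge p_0(f)\qquad\text{and}\qquad p_0(c^2f)\ge p_z(f)$$
for all $z>0$ and $c>1$. The first inequality transfers (i) to every starting point, and the second transfers (ii). ∎

### Recovering Pardo's two conditions

Part (i) with $G$ follows from $H\le G$. For part (ii) with $\overline F$, let $0<m<\infty$. We use the entrance law of Bertoin and Yor [2]:
$$\mathbb E_0f(X_1)=m^{-1}\,\mathbb E\big[I^{-1}f(1/I)\big]\qquad\text{for measurable }f\ge0.\tag{3}$$
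Fix $1<c\le2$. Since $(X_t,M_t)$ has the law of $t(X_1,M_1)$,
$$\mathbb E_0\int_0^\infty\mathbf 1\{X_t>t/u,\ 1<M_t<c\}\frac{dt}{X_t}=(\log c)\,\mathbb E_0\big[X_1^{-1};X_1>1/u\big]=\frac{\log c}m\,\overline F(u).$$
The integrand vanishes unless $S_1<cu$, $X_{S_1}\le2$ and $S_1\le t\le S_c$. By Lamperti's representation, $\int_{S_1}^{S_c}dt/X_t$ is the time that a fresh copy of $\xi$ takes to pass above $\log(c/X_{S_1})\le\log c$. Its conditional mean given the past at $S_1$ is at most $\mathbb ET_{\log c}$, which is finite because $m>0$.

Therefore $\overline F(u)\le C_c\,H(cu)$ for all $u>0$, with $C_c<\infty$. If $\int_J\overline F(t/h(t))\frac{dt}t=\infty$, then Theorem 3(ii) applies to $h/c$, and letting $c\downarrow1$ gives part (ii) for $h$.

### The overshoot restriction cannot be dropped

Theorem 3(ii) is false with $G$ in place of $H$. Let $\xi$ be a unit drift plus a compound Poisson process of rate $1$ whose jumps have tail $y^{-3/2}$ for $y\ge1$. Take $h(t)=t^2$ and $\ell=\infty$.

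By the law of large numbers, both $\xi_s$ and $\log\int_0^se^{\xi_r}dr$ are asymptotic to $ms$. Hence $X_t=t^{1+o(1)}=o(h(t))$, $\mathbb P_1$-almost surely.

On the other hand, $I<v$ if the first jump occurs before time $v/2$ and exceeds $\log(2/v)$. So $\overline F(v)\ge\frac v4(\log(2/v))^{-3/2}$ for small $v$. By (3), for small $u$,
$$G(2u)\ge\mathbb P_0(X_1>1/u)=\frac1m\mathbb E[I^{-1};I<u]\ge\frac1m\int_0^u\frac{\overline F(v)}{v^2}\,dv\ge\frac1{2m\sqrt{\log(2/u)}}.$$
Thus $\int_1^\infty G(t/h(t))\frac{dt}t=\infty$, although $X_t=o(h(t))$.
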